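\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Two-sided Grothendieck rigidity]{All finitely generated $3$-manifold groups are Grothendieck rigid on both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u:H\to G$ be a homomorphism of residually finite groups that induces an isomorphism of profinite completions, with $G$ finitely generated. We prove that $u$ is an isomorphism whenever one of the two groups is a finitely generated $3$-manifold group. When $H$ is that group, this answers a question of Jaikin-Zapirain and Lubotzky. When $G$ is that group, it removes the finite generation of $H$ from a theorem of Sun.
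\end{abstract}

\maketitle

\section{Introduction}

We write $\wh G$ for the inverse limit of all finite quotients of a group $G$. Grothendieck \cite{Gro} asked whether a homomorphism $u$ of finitely presented residually finite groups must be an isomorphism once $\wh u$ is one. Platonov and Tavgen' \cite{PT} found finitely generated counterexamples, and Bridson and Grunewald \cite{BG} found finitely presented ones. One can still fix one of the two groups and let the other vary.

Such a map $u$ is always injective, so the problem concerns subgroups. We write $\Lambda\preceq\Gamma$ if $\Gamma$ is finitely generated and residually finite, $\Lambda$ is a subgroup of $\Gamma$ (not necessarily finitely generated), and $\wh\Lambda\to\wh\Gamma$ is an isomorphism. A finitely generated residually finite group $G$ is {\it Grothendieck rigid} if $H\preceq G$ implies $H=G$ for finitely generated $H$. We call it {\it strongly rigid} if this holds for every subgroup $H$, and {\it left rigid} if $G\preceq\Gamma$ implies $G=\Gamma$.

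Grothendieck rigidity was proved by Long and Reid \cite{LR} for closed geometric and finite volume hyperbolic $3$-manifolds, and by Boileau and Friedl \cite{BF} for compact orientable irreducible $3$-manifolds with empty or toroidal boundary. Sun \cite{Sun} then proved it for all finitely generated $3$-manifold groups. In these theorems both groups are finitely generated $3$-manifold groups. For left rigidity the larger group is arbitrary, so results comparing lattices with one another, such as \cite{Xu}, do not apply. Jaikin-Zapirain and Lubotzky deduced from Grothendieck's work that free, surface and $S$-arithmetic groups are left rigid, and asked the following in \cite[Section 4]{JL}.

\begin{question}\label{question}
Is a non-arithmetic lattice in $\mathrm{SL}_2(\mathbb C)$ left rigid? Is the fundamental group of a compact $3$-manifold left rigid?
\end{question}

We answer both parts affirmatively, and we extend Sun's theorem to all subgroups.

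\begin{theorem}\label{main}
Every finitely generated $3$-manifold group is
\begin{enumerate}
\item left rigid, and
\item strongly rigid.
\end{enumerate}
Equivalently, let $u:H\to G$ be a homomorphism of residually finite groups such that $G$ is finitely generated and $\wh u$ is an isomorphism. If $H$ or $G$ is a finitely generated $3$-manifold group, then $u$ is an isomorphism.
\end{theorem}

Each of the two parts implies Sun's theorem, which is not used in the proof. The finite generation of the target cannot be dropped, because $H\to\wh H$ induces an isomorphism of completions for every finitely generated $H$ \cite{NS}. The hyperbolic case of part (1) comes from a more general result.

\begin{theorem}\label{special}
Finitely generated right-angled Artin groups are left rigid, and so are all virtually compact special groups.
\end{theorem}

We also show that left rigidity is a commensurability invariant (Lemma \ref{closure}), which is another question in \cite{JL}.

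Our starting point is Grothendieck's theorem that linear representations of $\Lambda$ extend to $\Gamma$ when $\Lambda\preceq\Gamma$. If $\Lambda$ acts on a tree, the theorem makes $\Gamma$ act on a sequence of approximating trees. When the displacements in these trees stay bounded, $\Gamma$ inherits the splitting of $\Lambda$ and we can pass to vertex groups. We obtain this bound in two ways. One uses a Nagao-type decomposition of a Lorentz group over $\R[t]$. The other uses the Bestvina--Paulin limiting construction and the Rips machine, in Guirardel's form \cite{Gui}. For part (2) we split an infinitely generated subgroup along closed surfaces in its covering space, and finish with Kneser--Haken finiteness.

Section \ref{prelim} collects preliminaries, and Section \ref{artin} proves Theorem \ref{special}. Section \ref{graphs} shows how splittings pass from $\Lambda$ to $\Gamma$, and Section \ref{leftproof} deduces Theorem \ref{main} (1). Section \ref{infinite} studies infinitely generated subgroups, and Section \ref{rightproof} deduces Theorem \ref{main} (2).

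\section{Preliminaries on profinite completions and $3$-manifold groups}\label{prelim}

\subsection{Extending homomorphisms}

Suppose that $\Lambda\preceq\Gamma$. A bar denotes closure in $\wh\Gamma=\wh\Lambda$. We use two elementary facts.
\begin{itemize}
\item[(P1)] Two homomorphisms from $\Gamma$ to a residually finite group are equal if they agree on $\Lambda$.
\item[(P2)] If $\Gamma'\le\Gamma$ has finite index, then $\Gamma=\Gamma'\Lambda$ and $\Lambda\cap\Gamma'\preceq\Gamma'$. Every finite index subgroup of $\Lambda$ has this form.
\end{itemize}
The next lemma is Grothendieck's \cite{Gro}; see also \cite[Section 3]{JL}. We recall his proof, since our $\Lambda$ need not be finitely generated.

\begin{lemma}\label{linear}
If $\Lambda\preceq\Gamma$ and $R$ is a finitely generated commutative ring, then every homomorphism $\Lambda\to\GL_n(R)$ extends to $\Gamma$.
\end{lemma}

\begin{proof}
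The profinite completion $\wh R$ is the product of the completions of $R$ at its maximal ideals, and is faithfully flat over $R$. So $R$ is the equalizer of the two maps $\wh R\to\wh R\otimes_R\wh R$. The given homomorphism extends to $\wh\Gamma=\wh\Lambda\to\GL_n(\wh R)$. The two resulting maps $\Gamma\to\GL_n(\wh R\otimes_R\wh R)$ agree on $\Lambda$. They take values in $\GL_n$ of a finitely generated ring, which is residually finite. By (P1) they are equal, so $\Gamma$ maps into $\GL_n(R)$.
\end{proof}

\begin{lemma}\label{extension}
A finitely generated residually finite group $K$ is left rigid if and only if, whenever $\Lambda\preceq\Gamma$, every homomorphism $\Lambda\to K$ extends to $\Gamma$.
\end{lemma}

\begin{proof}
If homomorphisms extend and $K\preceq\Gamma$, there is a retraction $\Gamma\to K$. It is the identity by (P1).

Conversely, given $\Lambda\to K$, let $P$ be the pushout of $\Gamma\leftarrow\Lambda\to K$. It is finitely generated. Every homomorphism from $K$ to a finite group extends uniquely to $P$, so $\wh K\cong\wh P$. Hence the image $P'$ of $P$ in $\wh P$ satisfies $K\preceq P'$. If $K$ is left rigid then $P'=K$, and $\Gamma\to P'$ is the extension.
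\end{proof}

\begin{lemma}\label{closure}
Left rigidity passes to finite direct products, to finitely generated separable subgroups and to finite index overgroups. Finitely generated virtually free groups and virtually polycyclic groups are left rigid.
\end{lemma}

\begin{proof}
Products are handled by Lemma \ref{extension}. So are separable subgroups, since the image of $\Gamma$ lies in the profinite closure of the image of $\Lambda$. Overgroups are handled by (P2). The group $\GL_2(\Z)$ is left rigid by Lemma \ref{linear}, and this covers non-abelian free groups.

A polycyclic group $K$ embeds in some $\GL_n(\Z)$. Extend $\psi:\Lambda\to K$ to $\Gamma\to\GL_n(\Z)$. The image contains $\psi(\Lambda)$ as a dense subgroup, so it is solvable. By theorems of Mal'cev it is polycyclic and all its subgroups are separable. Thus it equals $\psi(\Lambda)$.
\end{proof}

\subsection{Visible subgroups of $3$-manifold groups}

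A subgroup $C\le G$ is {\it fully separable} if all its finite index subgroups are separable in $G$. Then $\ol C=\wh C$. Virtual retracts of residually finite groups are fully separable. We call $C$ {\it visible} in $G$ if some finite index subgroup $G'\le G$ has a homomorphism to a finitely generated nilpotent group that is injective on $C\cap G'$.

\begin{lemma}\label{visible}
If $C$ is visible in $G$ and $G\preceq\Gamma$, then $C$ is finitely generated and fully separable in $\Gamma$.
\end{lemma}

\begin{proof}
By (P2) we may assume that $\theta:G\to K$ is injective on $C$, with $K$ finitely generated nilpotent. Extend $\theta$ to $\Gamma$. All subgroups of $K$ are finitely generated and separable, so $\wh\theta$ is injective on $\ol C$. If $C_0\le C$ and $\gamma\in\Gamma\cap\ol{C_0}$, then $\theta(\gamma)\in\theta(C_0)$, and hence $\gamma\in C_0$.
\end{proof}

Surfaces in $3$-manifolds are orientable. A surface is {\it incompressible} if it is $\pi_1$-injective and not a sphere, and {\it essential} if moreover it is not boundary parallel. We refer to \cite{AFW,Hem} for standard facts.

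\begin{condition}\label{condition}
$M$ is a compact, connected, orientable, irreducible and $\partial$-irreducible $3$-manifold with infinite fundamental group.
\end{condition}

We need the following results.
\begin{itemize}
\item[(M1)] A finitely generated $3$-manifold group is residually finite. It has a finite index subgroup that is the free product of a free group and finitely many groups of manifolds satisfying Condition \ref{condition}.
\item[(M2)] Finite volume hyperbolic $3$-manifold groups are virtually compact special \cite{Ago,Wis}. Compact special groups are virtual retracts of finitely generated right-angled Artin groups \cite{HW}.
\item[(M3)] If $M$ satisfies Condition \ref{condition} and is not a closed graph manifold (Seifert and Sol manifolds count as graph manifolds), then $\pi_1(M)$ virtually embeds in a right-angled Artin group \cite{Ago,Wis,PW1,PW2}.
\end{itemize}
The sources for (M3) treat empty or toroidal boundary. To reduce to that case, glue a hyperbolic manifold with connected geodesic boundary to each boundary component of higher genus.

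\begin{lemma}\label{tori}
Let $M$ satisfy Condition \ref{condition}. If $M$ is not a closed graph manifold, then every finitely generated abelian subgroup of $\pi_1(M)$ is visible. If $M$ is a closed graph manifold and $\pi_1(M)$ is not virtually polycyclic, then the groups of its JSJ tori are visible.
\end{lemma}

\begin{proof}
Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. So a finitely generated abelian subgroup injects into a nilpotent quotient, by induction on the rank of the kernel. With (M3), this gives the first claim.

For the second, pass to a finite cover in which each piece is the product of a circle and a surface of positive genus, and no piece is adjacent to itself (see \cite{KL}). Fix a piece $v$. The fibers of the two pieces adjacent to a torus form a basis of its rational homology. So we can map each torus group to the center $\Q$ of the rational Heisenberg group, sending the fiber of $v$ to $1$ and all other fibers to $0$. These maps extend over each piece, because the base has positive genus and every central element is a commutator. Sending stable letters to the identity, we get a homomorphism $\theta_v$ on $\pi_1(M)$. If a torus lies between $v$ and $w$, then $(\theta_v,\theta_w)$ is injective on its group.
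\end{proof}

\section{Left rigidity of right-angled Artin groups}\label{artin}

Let $G$ act on a set $X$ with finitely many orbits. For a group $L$, let $*_XL$ be the free product of copies of $L$ indexed by $X$, and put $F(X)=*_X\Z$. The group $F(X)\rtimes G$ is obtained from $G$ by adding, for each orbit, a stable letter that commutes with a point stabilizer.

\begin{lemma}\label{rf}
If $G$ and $L$ are residually finite and the stabilizers of points of $X$ are separable, then $(*_XL)\rtimes G$ is residually finite.
\end{lemma}

\begin{proof}
Any finite subset of $X$ injects into $U\backslash X$ for some finite index normal subgroup $U$. So each nontrivial element survives in one of the residually finite groups $(*_{U\backslash X}L)\rtimes G/U$.
\end{proof}

Let $W$ be a real quadratic space of signature $(n,1)$, with $n\ge2$. Let $\mathcal U$ be the group of isometries $g$ of $W[t]=W\otimes\R[t]$ with $g(0)=1$. For an isotropic line $\ell=\R\xi$, let $\mathcal U_\ell\le\mathcal U$ consist of the maps
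$$E_{\xi,w}(y)=y+\langle y,\xi\rangle w-\Big(\langle y,w\rangle+\tfrac12\langle y,\xi\rangle\langle w,w\rangle\Big)\xi,\qquad w\in t\,\xi^\perp[t].$$
The assignment $w\mapsto E_{\xi,w}$ is a homomorphism with kernel $t\,\R[t]\xi$. The next lemma is a rank one form of theorems of Nagao, Soul\'e and Margaux (see \cite{Mar}), and we prove it directly.

\begin{lemma}\label{nagao}
$\mathcal U$ is the free product of the subgroups $\mathcal U_\ell$.
\end{lemma}

\begin{proof}
The leading coefficient of a nonzero isotropic $y\in W[t]$ spans an isotropic line $\ell(y)$. Given $\ell=\R\xi$, choose an isotropic $\xi'$ with $\langle\xi,\xi'\rangle=1$. The space $W_0=\{\xi,\xi'\}^\perp$ is positive definite. Write $y=a\xi+b+c\xi'$ with $b\in W_0[t]$, so that $2ac+\langle b,b\rangle=0$. If $c=0$ then $y=a\xi$. If $c\ne0$ there are two cases:
\begin{itemize}
\item $\deg b\le\deg c$, in which case $\ell(y)\neq\ell$ and $\deg y=\deg c$;
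\item $\deg b>\deg c$, in which case $\ell(y)=\ell$ and $\deg y>\deg c$.
\end{itemize}
For $w\in tW_0[t]$, the map $E_{\xi,w}$ replaces $(b,c)$ by $(b+cw,c)$. So if $\ell(y)\ne\ell$, every nontrivial element of $\mathcal U_\ell$ raises the degree of $y$ and changes its leading line to $\ell$. By ping-pong, the $\mathcal U_\ell$ generate their free product.

Now let $g\in\mathcal U$, fix a nonzero constant isotropic vector $y_0$, and put $y=gy_0$. Suppose that $\deg y>0$, and take $\ell=\ell(y)$. The coordinates of $y$ have no common factor, so $c\ne0$. Division with remainder gives $w\in tW_0[t]$ with $\deg(b+cw)\le\deg c$, and then $E_{\xi,w}$ lowers the degree of $y$. By induction we may assume that $y$ is constant, so that $g$ fixes $y_0$. Take $\xi=y_0$. Then $g\xi'=a\xi+b+\xi'$ with $b(0)=0$, and after composing with $E_{\xi,-b}$ we may assume that $g$ fixes $\xi'$ too. An isometry of $W_0[t]$ is constant, since $W_0$ is definite. Thus $g=1$.
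\end{proof}

\begin{proposition}\label{twist}
Let $B$ be a left rigid group with a faithful orthogonal representation, and let $C$ be a virtual retract of $B$. Then $F(B/C)\rtimes B$ is left rigid.
\end{proposition}

\begin{proof}
Let $\sigma:B\to O(m)$ be faithful, and let $r:B'\to C$ be a retraction from a finite index subgroup. Then $B'$ acts orthogonally on $m\times m$ matrices by $A\mapsto\sigma(b)A\sigma(r(b))^{-1}$, and the identity matrix has stabilizer $C$. Inducing to $B$, we identify $X=B/C$ with an orbit of unit vectors in a Euclidean space $E$.

Let $W=E\perp\R e_0\perp\R e_1$, where $\langle e_0,e_0\rangle=-1$ and $\langle e_1,e_1\rangle=1$. Let $\rho$ be the action of $B$ on $W$ that fixes $e_0$ and $e_1$. The vectors $\xi_x=x+e_0$, for $x\in X$, span distinct isotropic lines. The group $D=F(X)\rtimes B$ is residually finite by Lemma \ref{rf}. It has a representation $\mu$ on $W[t]$, given by $x\mapsto E_{\xi_x,te_1}$ and $b\mapsto\rho(b)$.

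Let $\Lambda\preceq\Gamma$ and $\psi:\Lambda\to D$. The composition $\Lambda\to D\to B$ extends to $\beta:\Gamma\to B$. The entries of $\mu$ lie in a finitely generated ring, so $\mu\psi$ extends to $\tau:\Gamma\to\GL(W[t])$ by Lemma \ref{linear}. By (P1), $\tau$ equals its inverse adjoint and specializes to $\rho\beta$ at $t=0$. Hence $\gamma\mapsto(\tau(\gamma)\rho\beta(\gamma)^{-1},\beta(\gamma))$ is a homomorphism $\Gamma\to\mathcal U\rtimes B$.

Choose an additive retraction $\phi:\R\to\Q$. By Lemma \ref{nagao} there is a $B$-equivariant homomorphism $\mathcal U\to *_X\Q$ that sends $E_{\xi_x,w}$ to $\phi(\langle w'(0),e_1\rangle)$ in the factor indexed by $x$, and kills all the other $\mathcal U_\ell$. So $\psi$ extends to $\Gamma\to(*_X\Q)\rtimes B$. As $\Gamma$ is finitely generated, the image lies in $(*_XL)\rtimes B$ with $L=\frac1j\Z$ for some $j$.

The maps $q\mapsto(q,0)$ and $q\mapsto(q,q+\Z)$ induce two homomorphisms from this group to $(*_X(L\times L/\Z))\rtimes B$. By normal forms, their equalizer is $D$. By Lemma \ref{rf} and (P1), the image of $\Gamma$ lies in $D$. Lemma \ref{extension} finishes the proof.
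\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
We recall Agol's observation that a right-angled Artin group has a faithful orthogonal representation. The group embeds in a right-angled Coxeter group \cite{DJ}. Consider the reflection representation whose Gram matrix has entries $1$ on the diagonal, $0$ for commuting pairs and $-s$ otherwise. It is defined over $\Z[s]$ and is faithful for $s\ge1$ \cite{Vin}. So it is faithful for all transcendental $s$, and for small $s$ the form is definite.

Let $A$ be a right-angled Artin group with a standard generator $v$. Let $B$ be generated by the other generators, and $C$ by those that commute with $v$. Then $C$ is a retract of $B$ and $A=F(B/C)\rtimes B$. By induction and Proposition \ref{twist}, $A$ is left rigid. Virtually compact special groups follow by (M2) and Lemma \ref{closure}.
\end{proof}

\section{Passing a graph of groups structure from $\Lambda$ to $\Gamma$}\label{graphs}

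All actions on simplicial trees preserve an orientation of the edges. Suppose that $G$ acts on a tree with base vertex $x$, and that $X$ is an invariant set of edges. Let $w_X(g)\in F(X)$ be the word read along $[x,gx]$, ignoring edges outside $X$. Then
$$\omega_X:G\to F(X)\rtimes G,\qquad \omega_X(g)=(w_X(g),g),$$
is a homomorphism, and $w_X(g)=1$ exactly when $[x,gx]$ has no edge in $X$.

\subsection{Bounded trees}\label{boundedtrees}

Let $\Lambda\preceq\Gamma$, and let $\Lambda$ act on a tree $T$ with finite quotient and base vertex $x$. Realize the vertex groups $\Lambda_v$, the edge groups $\Lambda_e$ and the stable letters of the quotient graph of groups inside $\Lambda$.

Replacing these groups by their closures in $\wh\Gamma$ gives a graph of groups with abstract fundamental group $\Pi$ and Bass--Serre tree $T^+$. Replacing them by their images in $\wh\Gamma/U$, for an open normal subgroup $U$, gives a virtually free group $\Pi_U$ and a tree $T_U$ with base vertex $x_U$. There are natural maps $\Lambda\to\Pi\to\Pi_U\to\wh\Gamma/U$ and $T\to T^+\to T_U$.

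By Lemmas \ref{extension} and \ref{closure}, $\Lambda\to\Pi_U$ extends to $\tau_U:\Gamma\to\Pi_U$, so $\Gamma$ acts on $T_U$. By (P1), the $\tau_U$ are compatible with each other and with the maps to $\wh\Gamma/U$.

\begin{definition}
The tree $T$ is {\it bounded} if $\sup_U d(x_U,\gamma x_U)<\infty$ for each $\gamma\in\Gamma$.
\end{definition}

\begin{proposition}\label{transfer}
Suppose that $T$ is bounded and that each $\Lambda_e$ is finitely generated and fully separable in $\Gamma$. Then the action of $\Lambda$ on $T$ extends to an action of $\Gamma$ on a tree $T'\supset T$ with the same quotient graph. Its edge groups are the $\Lambda_e$, its vertex groups are $\Gamma_v=\Gamma\cap\ol{\Lambda_v}$, and $\Lambda_v\preceq\Gamma_v$. In particular, if $\Lambda_v=\Gamma_v$ for all $v$, then $\Lambda=\Gamma$.
\end{proposition}

\begin{proof}
By continuity, $\Pi\to\Pi_U\le\wh{\Pi_U}$ is the composition of the natural map $\Pi\to\wh\Gamma$ with $\wh{\tau_U}$. The edge groups of $\Pi$ are closed, so a reduced word in $\Pi$ stays reduced in $\Pi_U$ for small $U$. Thus $\Pi\to\wh\Gamma$ is injective, and we regard $\Pi$ as a subgroup of $\wh\Gamma$.

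Suppose that $\gamma\in\Gamma$ moves every $x_U$ by at most $n$. The words along edge loops of length at most $n$, with letters in the groups $\ol{\Lambda_v}$, form a compact space. Those representing $\tau_U(\gamma)$ form nonempty closed subsets that decrease with $U$. A word in their intersection represents $\gamma$. Hence $\Gamma\le\Pi$, and $\Gamma$ acts on $T^+$ with separable edge stabilizers. Since $\Gamma\cap\ol{\Lambda_e}=\Lambda_e$, the map $T\to T^+$ is injective on edges and so is an embedding.

We claim that $T'=\Gamma T$ is connected. Otherwise some $[x,\gamma x]$ contains an edge outside $T'$. Let $X$ be its $\Gamma$-orbit. Then $w_X$ is trivial on $\Lambda$ but not on $\gamma$, contrary to (P1) and Lemma \ref{rf}. The map $T/\Lambda\to T'/\Gamma$ is onto, and it is injective because $T/\Lambda=T^+/\Pi$. So $\Gamma$ has the stated decomposition. Its vertex groups are finitely generated because $\Gamma$ and the edge groups are.

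It remains to show that $\wh{\Lambda_v}$ and $\wh{\Gamma_v}$ both map isomorphically to $\ol{\Lambda_v}$. Let $\Theta$ be $\Lambda$ or $\Gamma$, and let $K\lhd\Theta_v$ have finite index. By full separability there is a finite index $U\lhd\Theta$ that meets each edge group incident to $v$ inside $K$. Divide $\Theta_v$ by $K\cap U$, and every other vertex or edge group by its intersection with $U$. The result is a graph of finite groups, whose fundamental group is a residually finite quotient of $\Theta$. So some finite index subgroup of $\Theta$ meets $\Theta_v$ inside $K$, as required.
\end{proof}

\subsection{Two criteria for boundedness}

\begin{proposition}\label{criterion1}
Let $X=\bigsqcup_e\Gamma/\Lambda_e$. If $F(X)\rtimes\Gamma$ is left rigid, then $T$ is bounded.
\end{proposition}

\begin{proof}
The edge set $E(T)$ is a subset of $X$. So $\omega_{E(T)}$ maps $\Lambda$ to $F(X)\rtimes\Gamma$, and it extends to a homomorphism $\gamma\mapsto(w(\gamma),\gamma)$ on $\Gamma$.

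Fix $U$, and put $Q=\wh\Gamma/U$ and $X_U=U\backslash\bigsqcup_e\wh\Gamma/\ol{\Lambda_e}$. Both $X$ and $E(T_U)$ map to $X_U$. Reading along $[x_U,\pi x_U]$ gives a homomorphism $\Pi_U\to F(X_U)\rtimes Q$, and the words read are reduced. Indeed, two consecutive edges that cancelled would differ by an element fixing their common vertex and would have the same image in $X_U$. They would then be equal, because vertex stabilizers inject into $Q$.

The two homomorphisms $\Gamma\to F(X_U)\rtimes Q$ obtained from $w$ and from $\tau_U$ agree on $\Lambda$, so they are equal. Hence $d(x_U,\gamma x_U)$ is at most the length of $w(\gamma)$.
\end{proof}

The second criterion uses the following case of \cite[Theorem 5.1 and Corollary 5.2]{Gui}.

\begin{theorem}[Guirardel]\label{rips}
Let a finitely generated group $\Gamma$ act minimally, with no global fixed point, on an $\R$-tree that is not a line. Let $\Lambda\le\Gamma$ fix a point. Suppose that arc stabilizers are finitely generated and satisfy the ascending chain condition. Then $\Gamma$ splits nontrivially, with $\Lambda$ elliptic, over a group $P$ that has a normal arc stabilizer with cyclic quotient.
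\end{theorem}

\begin{lemma}\label{nosplit}
If $\Lambda\preceq\Gamma$, then $\Gamma$ has no nontrivial splitting over a virtually nilpotent group $P$ in which $\Lambda$ is elliptic.
\end{lemma}

\begin{proof}
The group $\ol P$ has an open nilpotent subgroup. After passing to a finite index normal subgroup of $\Gamma$ and collapsing all but one orbit of edges, we may assume that $P$ is nilpotent. An HNN extension would give a surjection $\Gamma\to\Z$ killing $\Lambda$, contrary to (P1). So $\Gamma=A*_PB$ with $\Lambda\le A$ and $B\ne P$.

Let $\pi:\Gamma\to Q$ be a finite quotient. Map $\Gamma$ to $Q*_{\pi(P)}Q$ by sending $A$ to the first factor and $B$ to the second. By (P1), this map is just $\pi$ into the first factor, so $\pi(B)=\pi(P)$. Thus $B\le\ol P$, and $B$ is nilpotent. The quotient of $B$ by the normal closure of its proper subgroup $P$ is therefore nontrivial. It is a nilpotent quotient of $\Gamma$ killing $\Lambda$, again contrary to (P1).
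\end{proof}

\begin{proposition}\label{criterion2}
Suppose that $\Lambda$ is finitely generated and not virtually polycyclic. Suppose that a homomorphism $\theta$ from $\Lambda$ to a finitely generated nilpotent group is injective on every $\Lambda_e$. Then $T$ is bounded.
\end{proposition}

\begin{proof}
Choose a cofinal decreasing sequence $U_n$, and write $T_n,x_n,\tau_n$ for the corresponding objects. Call a subgroup of $\Gamma$ {\it thin} if it is conjugate in $\wh\Gamma$ into some $\ol{\Lambda_e}$. As in Lemma \ref{visible}, the extension of $\theta$ to $\Gamma$ is injective on thin subgroups, so these are finitely generated nilpotent. By compactness of $\wh\Gamma$, a subgroup is thin if each of its finite subsets fixes an edge of $T_n$ for infinitely many $n$. Call an element {\it hyperbolic} if it is hyperbolic on some $T_m$, and hence on $T_n$ for all $n\ge m$.

\smallskip
{\it Claim 1. A solvable subgroup $P$ containing a hyperbolic element has a thin normal subgroup with virtually cyclic quotient.}

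For $n\ge m$ the group $\tau_n(P)$ is infinite, solvable and virtually free, hence virtually cyclic. So $\tau_n(P)\to\tau_m(P)$ has finite kernel. This finite normal subgroup fixes the axis of $\tau_n(P)$ pointwise. Thus $P\cap\ker\tau_m$ is thin, which proves the claim.

\smallskip
Suppose that $T$ is not bounded. Then the largest displacement $\lambda_n$ of $x_n$ by a fixed finite generating set of $\Gamma$ tends to infinity. Let $T_\infty$ be an ultralimit of the pointed trees $(T_n,x_n)$ rescaled by $1/\lambda_n$. It is an $\R$-tree on which $\Gamma$ acts. The base point is fixed by $\Lambda$ but not by $\Gamma$.

\smallskip
{\it Claim 2. If every finite subset of a subgroup $S$ fixes an arc of $T_\infty$, then $S$ is solvable, and $S$ is thin or contains a hyperbolic element.}

Approximate an arc by segments $I_n\subset T_n$. For almost all $n$, an element fixing the arc acts on the middle third of $I_n$ as a translation of length $o(\lambda_n)$, and these translations add under composition. So products of commutators fix the middle third, and so do non-hyperbolic elements. Hence $[S,S]$ is thin, and $S$ is thin if it has no hyperbolic element. This proves the claim.

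\smallskip
By the two claims, every such $S$ is virtually polycyclic. This applies to arc stabilizers and to unions of ascending chains of them, so the stabilizer hypotheses of Theorem \ref{rips} hold. It also shows that $\Lambda$ fixes no arc, so $\Gamma$ has no global fixed point. Since $\Lambda$ is finitely generated, it fixes a point of the minimal $\Gamma$-subtree. That subtree is not a line, for otherwise $\Gamma$ would have an infinite virtually abelian quotient in which the dense subgroup $\Lambda$ has finite image.

Let $P$ be given by Theorem \ref{rips}. It is solvable. Whether or not it contains a hyperbolic element, the claims give a thin normal subgroup $P_0$ with virtually cyclic quotient. Let $P_1\le P$ have finite index with $[P_1,P_1]\le P_0$. Some term of the lower central series of $P_1$ lies in $P_0\cap\ker\theta=1$. So $P$ is virtually nilpotent, contradicting Lemma \ref{nosplit}.
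\end{proof}

\begin{theorem}\label{combination}
Let $G$ be the fundamental group of a finite graph of groups whose vertex groups are left rigid and whose edge groups are visible in $G$. If $G$ is residually finite, then it is left rigid.
\end{theorem}

\begin{proof}
Take a finite index normal subgroup on which the homomorphisms witnessing visibility are all defined. The product of their finitely many conjugates, taken over a transversal, is injective on every edge stabilizer of this subgroup. By Lemma \ref{closure}, we may replace $G$ by this subgroup and assume that it is not virtually polycyclic. If $G\preceq\Gamma$, then Lemma \ref{visible} and Propositions \ref{criterion2} and \ref{transfer} apply. Left rigidity of the vertex groups gives $G=\Gamma$.
\end{proof}

\section{Proof of the left rigidity}\label{leftproof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
{\bf Step I.} Let $M$ be closed and satisfy Condition \ref{condition}, and put $G=\pi_1(M)$. We may assume that $G$ is not virtually polycyclic. If $M$ is hyperbolic, apply Theorem \ref{special}.

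If $M$ is Seifert fibered, pass to a finite cover with group
$$G=\Big\langle x_1,y_1,\dots,x_g,y_g,z\ \Big|\ z\text{ central},\ \prod[x_i,y_i]=z^e\Big\rangle,\qquad g\ge2.$$
This is an HNN extension of the product of a free group and $\Z$, over $\langle x_1,z\rangle$. The edge group is visible: $x_1$ is detected by a map to $\Z$ killing $z$, and $z$ by a map to the rational Heisenberg group. So Theorem \ref{combination} applies.

Otherwise, by geometrization, $M$ has a nontrivial JSJ decomposition. The group of each piece is a finite volume hyperbolic group or is virtually the product of a free group and $\Z$, so it is left rigid. The edge groups are visible by Lemma \ref{tori}, and Theorem \ref{combination} applies again.

\smallskip
{\bf Step II.} Let $M$ satisfy Condition \ref{condition} and have boundary. Then $\pi_1(M)$ is a retract, hence a separable subgroup, of the group of the double of $M$. It is left rigid by Step I and Lemma \ref{closure}.

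\smallskip
{\bf Step III.} The general case follows from (M1), Lemma \ref{closure} and Theorem \ref{combination} with trivial edge groups.
\end{proof}

\section{Splittings of infinitely generated subgroups}\label{infinite}

Let $G$ be a finitely generated $3$-manifold group and $H\preceq G$. If $H$ is finitely generated, then $H=G$ by Theorem \ref{main} (1) applied to $H$. So we are concerned with infinitely generated $H$.

\begin{lemma}\label{small}
A finitely generated $3$-manifold group $G$ is strongly rigid if it is virtually polycyclic or is contained in the group of a compact surface or Seifert manifold.
\end{lemma}

\begin{proof}
Let $H\preceq G$. The polycyclic case is clear. Otherwise, by (P2), we may assume that $G$ has a cyclic normal subgroup whose quotient is a free or surface group. The image of $H$ in the quotient is a free or closed surface group. Its first cohomology over $\F$ embeds in the finite group $H^1(H;\F)=H^1(G;\F)$. So the image is finitely generated, and so is $H$.
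\end{proof}

Let $M$ satisfy Condition \ref{condition}. A {\it reduction} of $M$ is a submanifold $M_1\subset\operatorname{int}M$ with nonempty boundary that satisfies Condition \ref{condition}, such that $\pi_1(M_1)$ injects as a proper subgroup of $\pi_1(M)$ and is not strongly rigid. We show in this section that $M$ has a reduction if $\pi_1(M)$ is not strongly rigid.

\subsection{Splittings over abelian groups}

\begin{proposition}\label{abelian}
Let $G$ be a finitely generated $3$-manifold group that is not strongly rigid. Let $G$ act on a tree $T$ with finite quotient and visible edge stabilizers. Then $G$ acts on a tree $T'$ such that each edge stabilizer of $T'$ fixes an edge of $T$, and some vertex stabilizer of $T'$ is finitely generated, is not strongly rigid and fixes a vertex of $T$.
\end{proposition}

\begin{proof}
Suppose that $X$ is a $G$-set with finitely many orbits and visible stabilizers. Then $F(X)\rtimes G$ is left rigid, by Lemmas \ref{visible} and \ref{rf} and Theorems \ref{combination} and \ref{main} (1). This applies to $D=F(E(T))\rtimes G$.

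Take $H\preceq G$ with $H\ne G$, and let $T_H$ be the union of the segments $[x,hx]$ for $h\in H$. Distinct $H$-invariant sets $Y$ of edges of $T_H$ give distinct homomorphisms $\omega_Y:H\to D$. Each extends to $G$, and $\operatorname{Hom}(G,D)$ is countable. Hence $T_H/H$ is finite.

The edge groups $H_e$ of $T_H$ are visible in $G$. So Propositions \ref{criterion1} and \ref{transfer} apply to $T_H$ and give a tree $T'$ in which $H_v\ne G\cap\ol{H_v}$ for some vertex $v$. The stabilizer of $v$ in the action of $G$ on $T$ is separable: taking $v$ as base vertex, it is the equalizer of $\omega_{E(T)}$ and the inclusion $G\to D$. So it contains $G\cap\ol{H_v}$.
\end{proof}

\begin{lemma}\label{freeproduct}
Let $G$ be a $3$-manifold group that is the free product of a finitely generated free group and groups $\pi_1(M_1),\dots,\pi_1(M_n)$, where each $M_i$ satisfies Condition \ref{condition}. If each $\pi_1(M_i)$ is strongly rigid, then so is $G$.
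\end{lemma}

\begin{proof}
Otherwise apply Proposition \ref{abelian} to a tree with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $\pi_1(M_i)$. The resulting vertex stabilizer $G_v$ of $T'$ is nontrivial and lies in a conjugate $K$ of some $\pi_1(M_i)$. Since $K$ is freely indecomposable and not cyclic, it fixes a vertex of $T'$. This must be $v$, the only vertex fixed by $G_v$. So $G_v=K$, a contradiction.
\end{proof}

We use Stallings' construction of dual surfaces \cite[Proposition 2.3.1]{CS}. Suppose that $\pi_1(M)$ acts on a tree with no global fixed point. Then there is an equivariant map from $\widetilde M$ to the tree such that the preimage of the edge midpoints projects to an essential surface in $M$. This surface can be chosen to be closed if all boundary groups are elliptic.

\begin{proposition}\label{annuli}
Let $M$ satisfy Condition \ref{condition} and contain an essential annulus or torus. If $G=\pi_1(M)$ is not strongly rigid, then $M$ has a reduction.
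\end{proposition}

\begin{proof}
Let $\mathcal V$ be the characteristic submanifold of $M$ \cite{JS,Joh}. Its components are Seifert manifolds and $I$-bundles, its frontier consists of incompressible annuli and tori, and every system of essential annuli and tori can be isotoped into it. By Lemmas \ref{small} and \ref{tori}, Proposition \ref{abelian} applies to the tree dual to the frontier. We get a tree $T'$ with abelian edge stabilizers, and a vertex stabilizer $G_v$ that is not strongly rigid. By Lemma \ref{small}, $G_v$ is non-abelian and lies in $\pi_1(Z)$ for a component $Z$ of the closure of $M\setminus\mathcal V$.

A surface dual to $T'$ consists of essential annuli and tori, so it can be moved off $Z$. Hence $\pi_1(Z)$ fixes a vertex of $T'$. Since $G_v$ fixes only $v$, we get $G_v=\pi_1(Z)$. This is a proper subgroup of $G$, because $Z$ misses an essential annulus or torus. Now cut $Z$ along discs into balls and manifolds satisfying Condition \ref{condition}. By Lemma \ref{freeproduct} one of the latter, pushed into the interior of $M$, is a reduction.
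\end{proof}

\subsection{Splittings over closed surface groups}

For the rest of this section we assume the following.

\begin{condition}\label{acyl}
$M$ satisfies Condition \ref{condition}, contains no essential annulus or torus, and is not Seifert fibered. Moreover $H\preceq G=\pi_1(M)$, and $H$ is not finitely generated.
\end{condition}

This condition passes to finite covers. The double of $M$ along its non-torus boundary components is a finite volume hyperbolic manifold, and it retracts onto $M$. We use three facts.
\begin{itemize}
\item[(H1)] Boundary groups of $M$ and finitely generated subgroups of $H$ are virtual retracts of $G$.
\item[(H2)] $G$ is good, that is, $G$ and $\wh G$ have the same cohomology with finite coefficients (see \cite{AFW}). Also $G$ has a faithful orthogonal representation, by (M3) and the proof of Theorem \ref{special}.
\item[(H3)] The closures of the boundary groups $B_i$ form a malnormal family in $\wh G$. That is, $\ol{B_i}\cap g\ol{B_j}g^{-1}=1$ for $g\in\wh G$, unless $i=j$ and $g\in\ol{B_i}$. This is proved in \cite[Section 4]{Wil}, building on \cite{WZ}.
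\end{itemize}
For (H1), recall that a finitely generated subgroup of the group of the double is either geometrically finite, and then a virtual retract, or a virtual fiber group (see \cite{AFW,CDW}). Boundary groups are geometrically finite. A subgroup containing a virtual fiber group is finitely generated, so $H$ contains none.

Let $p:N\to\operatorname{int}M$ be the cover corresponding to $H$. For a finite index subgroup $G'\le G$, write $M'$ and $N'$ for the corresponding finite covers of $M$ and $N$. Coefficients are in $\F$ unless stated.

By (P2), $p^*:H^1(M')\to H^1(N')$ is an isomorphism. For any group $K$ the map $H^2(\wh K)\to H^2(K)$ is injective. So goodness shows that $p^*$ is injective on $H^2(M')$, and dually that
\begin{equation}\label{onto}
p_*:H_2(N')\to H_2(M')\ \text{ is onto.}
\end{equation}
Poincar\'e duality in $N'$ defines a map
$$q:H_2(N')\cong H^1_c(N')\to H^1(N')\cong H^1(M').$$
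Under finite covers, it takes push-forward to transfer and transfer to pull-back.

\begin{lemma}\label{vanish}
Let $L$ be the trivial group or a boundary group of $M$. As $G'$ ranges over the finite index subgroups containing $L$, the inverse limit of the groups $H^1(M')$ under transfer is zero.
\end{lemma}

\begin{proof}
By duality, the limit is $\varprojlim H_2(M',\partial M')$. Inverse limits of finite groups are exact. So it suffices to show that $\varprojlim H_j(\partial M')\to\varprojlim H_j(M')$ is an isomorphism for $j=1,2$.

By (H1) and (H2), the target is $H_j(L)$. By Shapiro's lemma and the goodness of surface groups, the source is dual to $\bigoplus_iH^j(\ol{B_i};\mathcal C)$, where $\mathcal C$ is the module of locally constant functions $\wh G/\ol L\to\F$. By (H3), $\ol{B_i}$ acts freely on $\wh G/\ol L$, except that it fixes the base point when $B_i=L$. The locally constant functions on a free profinite $\ol{B_i}$-space form an acyclic module. When $B_i=L$, the functions vanishing at the base point form a direct limit of such modules. So the source is also $H_j(L)$, carried by the boundary component with group $L$.
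\end{proof}

\begin{lemma}\label{boundary}
For every $M'$ and every $a\in H_2(N')$, the class $q(a)$ vanishes on $\partial M'$.
\end{lemma}

\begin{proof}
Let $S$ be a component of $\partial M'$. By (H1) we may pass to a further cover to which $S$ lifts, and assume that $H^1(M')\to H^1(S)$ is onto. By Lemma \ref{vanish} there is a finite cover $M''\to M'$, to which $S$ lifts, whose transfer $H^1(M'')\to H^1(M')$ is zero. By \eqref{onto}, the class $[S]\in H_2(M'')$ comes from $H_2(N'')$. Pushing forward to $N'$, we get $b\in H_2(N')$ with $p_*b=[S]$ and $q(b)=0$.

For any $\eta\in H^1(M')$, the symmetry of triple intersections in $N'$ gives
$$\langle q(a)\cup\eta,[S]\rangle=\langle p^*q(a)\cup p^*\eta,b\rangle=\langle p^*q(b)\cup p^*\eta,a\rangle=0.$$
Since $\eta|_S$ is arbitrary, $q(a)|_S=0$.
\end{proof}

\begin{proposition}\label{realize}
If $N$ contains a closed connected incompressible surface $\Sigma$ that defines a nontrivial splitting of $H$, then $M$ has a reduction.
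\end{proposition}

\begin{proof}
Put $C=\pi_1(\Sigma)$. By (H1), (H2) and Proposition \ref{twist}, the group $F(G/C)\rtimes G$ is left rigid. So Propositions \ref{criterion1} and \ref{transfer} extend the tree dual to $\Sigma$ to a $G$-tree $T'$. It has one orbit of edges, edge group $C$ and no global fixed point. Since $H\ne G$, some vertex group $G_v$ is not strongly rigid.

We first show that boundary groups are elliptic on $T'$. Otherwise one of them contains a hyperbolic element $b$. As $C$ is separable, $b$ stays hyperbolic in one of the virtually free quotients $\Pi_U$ of Section \ref{boundedtrees}, formed for the action of $G$ on $T'$. By M.~Hall's theorem, $\Pi_U$ has a free finite index subgroup $\Phi$ such that some power $b^n$ represents an embedded circuit in $T_U/\Phi$. Let $G'$ be the preimage of $\Phi$, and let $\xi\in H^1(M')$ count crossings of one edge of this circuit. Then $\xi(b^n)=1$. But $p^*\xi$ is dual to a union of components of the preimage of $\Sigma$ in $N'$. This contradicts Lemma \ref{boundary}.

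So there is an equivariant map $f:\widetilde M\to T'$ dual to a closed essential surface. Let $e$ be an edge with stabilizer $C$. The preimage of its midpoint is a union of planes, in finitely many $C$-orbits. The stabilizer of each plane is a closed surface subgroup of $C$, so it has finite index. Hence there are finitely many planes, all invariant under a finite index subgroup $C_0\le C$. Their images in $\widetilde M/C_0$ are disjoint homotopic incompressible surfaces, so they are parallel \cite{Wal}.

The planes therefore cut $\widetilde M$ into two outer regions and a middle part that is $C$-cocompact. The middle part has bounded image in $T'$, while $f(\widetilde M)$ is unbounded on both sides of $e$. So the outer regions map to opposite sides of $e$, and $C$ preserves each of them. Let $P$ be the plane bounding one outer region. Its stabilizer in $G$ is $C$, and $P/C$ is an embedded incompressible surface in $M$. Let $T''$ be the tree dual to $P/C$.

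A point $y\in\widetilde M$ lies in only finitely many translates of the middle part. So the number of translates of $P$ separating $y$ from $gy$ differs from $d(f(y),gf(y))$ by an amount bounded independently of $g$. Thus $T'$ and $T''$ have the same elliptic subgroups. By Lemma \ref{small}, $G_v$ fixes no edge of $T'$, so it is a maximal elliptic subgroup. It is therefore a vertex stabilizer of $T''$. The corresponding component of $M$ cut along $P/C$ gives a reduction.
\end{proof}

\begin{proposition}\label{exists}
$N$ contains a closed connected incompressible surface that defines a nontrivial splitting of $H$.
\end{proposition}

\begin{proof}
Suppose not. Then every closed connected incompressible surface $S\subset N$ separates, and it has a {\it trivial side} $E(S)$ for which $S\to E(S)$ is a homotopy equivalence.

Consider surfaces $\Sigma_1,\dots,\Sigma_m$ with disjoint trivial sides. Let $\Sigma$ be their union, and let $N^*$ be the closure of the complement of these sides. Then $N^*\to N$ is a homotopy equivalence and $\partial N^*=\Sigma$. The kernel of $H_1(\Sigma)\to H_1(N^*)$ is isotropic for the intersection form, so $m\le\dim H_1(N)<\infty$. Take $m$ maximal, allowing $m=0$.

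Let $S\subset\operatorname{int}N^*$ be closed, connected and incompressible. By maximality, $E(S)$ contains some $\Sigma_j$. So $E^*(S)=E(S)\cap N^*$ is homotopy equivalent to $S$ and has at least two boundary components. If it were noncompact, these would be independent in $H_2(E^*(S);\Z)=\Z$. So it is compact, and it is a product between $S$ and $\Sigma_j$ \cite[Chapter 10]{Hem}.

We claim that $H_2(N^*,\Sigma;V)=0$ for every $\F H$-module $V$. A given class is carried by a compact submanifold $N_0$ that contains a neighborhood of $\Sigma$. Compress the frontier of $N_0$ in $N^*$, filling or discarding balls, until it is incompressible. Each move enlarges $N_0$, removes a $1$-handle or removes a ball, so the class is still carried.

Let $Z$ be a component of the result. If $Z$ lay on the nontrivial side of all its frontier components $S$, then $N^*$ would be the union of $Z$ and the products $E^*(S)$. It would be compact, and $H$ would be finitely generated. So $Z$ lies in some $E^*(S)$, whose homology relative to $\Sigma$ vanishes. This proves the claim.

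It follows that $H^2(N^*,\Sigma;V)=0$ for all finite $V$. For $G'\lhd G$ of finite index, put $h(G')=H^1(N^*,\Sigma;\F[G/G'])$, and let $\Sigma'$ be the preimage of $\Sigma$ in $N'$. The groups $h(G')$ form an inverse system under transfer, and the vanishing of $H^2$ makes its maps surjective. There are exact sequences of finite groups
$$H^0(N')\to H^0(\Sigma')\to h(G')\to H^1(N').$$
The inverse limit of the last term is zero by Lemma \ref{vanish}. So is that of the second term: by (H1), there is always a further cover in which every component of the preimage of $\Sigma'$ has even degree. Hence $\varprojlim h(G')=0$, and so every $h(G')$ is zero.

If $m=0$, this says that $H^1(M')=0$ for all $G'$, contrary to (M3). If $m>0$, it says that $\Sigma'$ is always connected. Then the separable subgroup $\pi_1(\Sigma)\le H$ is dense in $G$. So $H=G$, a contradiction.
\end{proof}

\section{Proof of the strong rigidity}\label{rightproof}

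\begin{proof}[Proof of Theorem \ref{main} (2)]
{\bf Step I.} Let $M$ satisfy Condition \ref{condition}, and suppose that $\pi_1(M)$ is not strongly rigid. By Lemma \ref{small}, $M$ is not Seifert fibered. So $M$ has a reduction, by Proposition \ref{annuli} or by Propositions \ref{realize} and \ref{exists}. Iterating gives an infinite sequence $M=M_0\supset M_1\supset\cdots$ of reductions.

The surfaces $\partial M_i$ are disjoint and incompressible in $M$. By Kneser--Haken finiteness, for all large $i$ every component of the closure of $M_i\setminus M_{i+1}$ is the product of a closed surface and an interval. Since $M_i$ is connected, such a product cannot have both ends on $\partial M_i$.

If it has both ends on $\partial M_{i+1}$, its middle surface meets some loop in $M_i$ exactly once. That loop misses the middle surfaces from earlier stages. So middle surfaces arising in this way for different $i$ are independent in $H_2(M;\F)$, and this happens for only finitely many $i$.

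Thus for large $i$, the manifold $M_i$ is the union of $M_{i+1}$ and a collar. This contradicts $\pi_1(M_{i+1})\ne\pi_1(M_i)$. So $\pi_1(M)$ is strongly rigid.

\smallskip
{\bf Step II.} Let $G$ be any finitely generated $3$-manifold group. By (M1), Step I and Lemma \ref{freeproduct}, it has a strongly rigid finite index subgroup $G'$. If $H\preceq G$, then (P2) gives $H\cap G'=G'$ and $G=G'H$. Hence $H=G$.
\end{proof}

\begin{thebibliography}{AFW}

\bibitem[Ago]{Ago} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, {\it 3-manifold groups}, European Mathematical Society, 2015.

\bibitem[BF]{BF} M. Boileau, S. Friedl, {\it Grothendieck rigidity of 3-manifold groups}, arXiv:1710.02746.

\bibitem[BG]{BG} M. Bridson, F. Grunewald, {\it Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. 160 (2004).

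\bibitem[CDW]{CDW} E. Chesebro, J. DeBlois, H. Wilton, {\it Some virtually special hyperbolic 3-manifold groups}, Comment. Math. Helv. 87 (2012).

\bibitem[CS]{CS} M. Culler, P. Shalen, {\it Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).

\bibitem[DJ]{DJ} M. Davis, T. Januszkiewicz, {\it Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000).

\bibitem[DK]{DK} G. Duchamp, D. Krob, {\it The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992).

\bibitem[Gro]{Gro} A. Grothendieck, {\it Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. 2 (1970).

\bibitem[Gui]{Gui} V. Guirardel, {\it Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier 58 (2008).

\bibitem[HW]{HW} F. Haglund, D. Wise, {\it Special cube complexes}, Geom. Funct. Anal. 17 (2008).

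\bibitem[Hem]{Hem} J. Hempel, {\it 3-Manifolds}, Ann. of Math. Studies 86, 1976.

\bibitem[JS]{JS} W. Jaco, P. Shalen, {\it Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979).

\bibitem[JL]{JL} A. Jaikin-Zapirain, A. Lubotzky, {\it Some remarks on Grothendieck pairs}, arXiv:2401.02229.

\bibitem[Joh]{Joh} K. Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, 1979.

\bibitem[KL]{KL} M. Kapovich, B. Leeb, {\it 3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998).

\bibitem[LR]{LR} D. Long, A. Reid, {\it Grothendieck's problem for 3-manifold groups}, Groups Geom. Dyn. 5 (2011).

\bibitem[Mar]{Mar} B. Margaux, {\it The structure of the group $G(k[t])$: variations on a theme of Soul\'e}, Algebra Number Theory 3 (2009).

\bibitem[NS]{NS} N. Nikolov, D. Segal, {\it On finitely generated profinite groups I}, Ann. of Math. 165 (2007).

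\bibitem[PT]{PT} V. Platonov, O. Tavgen', {\it On the Grothendieck problem of profinite completions of groups}, Soviet Math. Dokl. 33 (1986).

\bibitem[PW1]{PW1} P. Przytycki, D. Wise, {\it Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014).

\bibitem[PW2]{PW2} P. Przytycki, D. Wise, {\it Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Sun]{Sun} H. Sun, {\it All finitely generated 3-manifold groups are Grothendieck rigid}, arXiv:2103.00547.

\bibitem[Vin]{Vin} E. Vinberg, {\it Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971).

\bibitem[Wal]{Wal} F. Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[Wil]{Wil} G. Wilkes, {\it Profinite completions, cohomology and JSJ decompositions of compact 3-manifolds}, New Zealand J. Math. 48 (2018), arXiv:1802.09282.

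\bibitem[WZ]{WZ} H. Wilton, P. Zalesskii, {\it Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017).

\bibitem[Wis]{Wis} D. Wise, {\it The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, 2021.

\bibitem[Xu]{Xu} X. Xu, {\it Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
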